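\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[Hankel Determinants for Arbitrary Step Sets]{Hankel Determinants for Arbitrary Step Sets:\\ A Skolem--Mahler--Lech Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15, 11J70; Secondary 11B37, 15B05, 41A21}
\keywords{Hankel determinants, lattice paths, continued fractions, algebraic series}

\begin{document}

\begin{abstract}
Let $H_n$ be the $n$ by $n$ Hankel matrix of a power series. Sulanke and Xin found a family of lattice paths for which $\det(H_n)$ has period 14. We show that a form of periodicity is present for every finite step set, and indeed for every algebraic series over $\C$ and every $G$-function. There is an integer $P$ such that, in each residue class modulo $P$, $\det(H_n)$ vanishes either for all large $n$ or only on a set of density zero. The same alternative holds for every homogeneous polynomial relation among consecutive determinants. Hence a sequence of such determinants with finitely many values is eventually periodic. Up to a set of density zero, this also answers Zannier's question on the periodicity of the degrees of the partial quotients of an algebraic function.
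\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set of steps $(i,j)\in\Z^2$ with $i\ge1$, each carrying a complex weight. Let $a_n$ be the total weight of the paths from $(0,0)$ to $(n,0)$ that stay weakly above the horizontal axis. The generating function
$$F(x)=\sum_{n\ge0}a_nx^n$$
is always algebraic \cite{BF}. For example, if horizontal steps have weight $t$ and the others weight 1, then
\begin{itemize}
\item[-] the steps $(1,1),(1,-1),(\ell,0)$ give $F=1+tx^\ell F+x^2F^2$;
\item[-] the steps $(1,2),(1,-1),(\ell,0)$ give $F=1+tx^\ell F+x^3F^3$;
\item[-] the steps $(1,\pm1),(1,\pm2)$ give an equation of degree four.
\end{itemize}
For any series $F$, put
$$H_n=(a_{i+j})_{0\le i,j<n},\qquad h_n=\det(H_n).$$
In the first example, with $\ell=3$ and $t=1$, Sulanke and Xin \cite{SX} proved that $h_{n+7}=-h_n$, and that $h_n=0$ exactly when $n\equiv3,4\pmod 7$. We ask how much of this behavior survives for an arbitrary step set.

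Call $F\in\C[[x]]$ \emph{regular} if it satisfies a Fuchsian linear differential equation over $\C(x)$ whose exponents are all real. Every algebraic series is regular. By the theorem of Andr\'e, Chudnovsky and Katz, the minimal equation of a $G$-function is Fuchsian with rational exponents \cite[p.~719]{Andre}. So $F$ is also regular whenever $(a_n)$ is a P-recursive integer sequence of at most exponential growth. We will prove the next three propositions.

\begin{proposition}\label{main}
For every regular $F$ there is an integer $P\ge1$ with the following property. Let $d\ge0$, and let $\Pi$ be a complex polynomial in $d+2$ variables that is homogeneous in the last $d+1$. Then, in each residue class modulo $P$, the relation
$$\Pi(n;h_n,h_{n+1},\ldots,h_{n+d})=0$$
holds either for all large $n$ or only for a set of $n$ of density zero.
\end{proposition}

This covers the relations $h_n=0$ and $h_{n+7}=-h_n$, all Somos recurrences, and all homogeneous linear recurrences with polynomial coefficients.

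\begin{proposition}\label{values}
For regular $F$ and $c\in\C$, the set $\{n:h_n=c\}$ is the union of finitely many arithmetic progressions and a set of density zero. If $(h_n)$ takes only finitely many values, then it is eventually periodic.
\end{proposition}

Let $n_0<n_1<\cdots$ be the degrees of the denominators of the convergents of the continued fraction of $\sum a_kz^{-k-1}$. The degrees of the partial quotients are the differences $n_{j+1}-n_j$.

\begin{proposition}\label{cf}
If $F$ is regular and not rational, there is a nonempty union $\mathcal P$ of residue classes modulo $P$ such that $\{n_j\}\setminus\mathcal P$ is finite and $\mathcal P\setminus\{n_j\}$ has density zero. In particular, each degree occurs among the partial quotients with a rational limiting frequency, and this frequency is zero for degrees above $P$.
\end{proposition}

The closest earlier result is due to Zannier \cite[Theorem 1.1]{Zannier}. Using generalized Jacobians, he proved that the degrees of the partial quotients of the square root of a polynomial are eventually periodic. In \cite[Remark 1.2]{Zannier} he noted the consequence for Hankel determinants and asked whether the same holds for all algebraic functions. Proposition \ref{cf} gives a positive answer up to density zero. We do not prove that the exceptional set is finite, so the exact form of his question remains open. Our result has the same shape as the theorem of B\'ezivin \cite{Bezivin} and Methfessel \cite{Methfessel} on the zeros of the coefficients $a_n$ themselves.

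Other work on periodicity and Somos recurrences for Hankel determinants also concerns mainly quadratic series; see Xin \cite{Xin}, Han \cite{Han}, Wang, Xin and Zhai \cite{WXZ}, and Hone \cite{Hone}. For those series the continued fraction is governed by a finite-dimensional dynamical system, which is not available in general. In higher degree, Aptekarev and Yattselev \cite{AY,AY2} obtained asymptotics for the convergents, and bounded the runs of zeros of $(h_n)$, when the branch points are in general position. We need no such assumption. Moreover, an asymptotic formula cannot show that a determinant is exactly zero, so we work with an exact formula instead.

In Section \ref{geometry} we cut the plane along Stahl's set of minimal capacity. In Section \ref{fredholm} we replace Hankel determinants by Fredholm determinants in which $n$ may be complex. The passage to a two-sheeted surface follows Nuttall and \cite{AY}, and the contour deformation is that of Deift and Zhou \cite{DZ}. The resulting formula is in the spirit of \cite{BO}. No local model at the singular points has to be solved. In the final section we prove a uniqueness theorem for these Fredholm determinants and deduce the three propositions. That argument draws on Watson's uniqueness principle and on Tougeron's description of summable functions by truncation \cite{Tougeron}.

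\section{Employing Stahl's minimal cuts}\label{geometry}

If $F$ is rational, then $h_n=0$ for large $n$ and there is nothing to prove. Assume that it is not, and put $f=xF$. The letters $c$ and $C$ will denote positive constants whose values may change.

Let $\Sigma$ consist of $0$, $\infty$ and the singular points of the differential equation. In a local coordinate $\xi$ at a point of $\Sigma$, a branch of $f$, or a difference of two branches, is a finite sum of terms $\xi^\alpha(\log\xi)^j$ times holomorphic functions. Since the exponents are real, such a sum is either identically zero or of the form
\begin{equation}\label{local}
\mathrm{const}\cdot\xi^\alpha(\log\xi)^j(1+o(1))
\qquad\bigl(\xi\to0,\ \arg\xi=O(\log|\xi|)\bigr)
\end{equation}
with a nonzero constant. In particular $f$, not being rational, is multivalued.

The next lemma is Stahl's \cite{Stahl}. His existence proof has a gap, as Komlov \cite{Komlov} observed, and the repaired statements assume that no branch is ramified at the expansion point. We therefore include a proof, following the argument of Perevoznikova and Rakhmanov presented in \cite[Section 3]{AY}.

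\begin{lemma}\label{stahl}
There is a finite union $K$ of analytic arcs, with connected complement $D\ni0$ in the sphere, such that:
\begin{enumerate}
\item[(i)] $f$ continues to a meromorphic function in $D$;
\item[(ii)] the continuations $f_+,f_-$ to the two sides of each arc are different germs;
\item[(iii)] if $g$ is the Green function of $D$ with pole at $0$ and $dG=2\partial g$, then $dG^2$ is a rational quadratic differential whose poles other than $0$ are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the plane of $z=1/x$, and let $\Sigma'$ be the part of $\Sigma$ in this plane. Call a compact set admissible if it contains $\Sigma'$, each of its components meets $\Sigma'$, and $f$ continues holomorphically to the unbounded component of its complement. A large disc is admissible.

A continuum has capacity at least a quarter of its diameter. So a sequence of admissible sets whose capacities tend to the infimum is bounded, and we may assume that it has a Hausdorff limit $K$. This limit is admissible, because the number of components is bounded and a path avoiding $K$ avoids all late terms. Capacity is continuous on compact sets with a bounded number of components, by Beurling's estimate for Green functions. Thus $K$ has minimal capacity, which is positive since $f$ is multivalued. Fill in the bounded components of its complement.

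Let $\mu$ be the equilibrium measure of $K$ and $A(s)=\prod_{a\in\Sigma'}(s-a)$. For $z\notin K$ put $v(s)=A(s)/(s-z)$. For small complex $t$, the map $s\mapsto s+tv(s)$ on $K$ extends to an isotopy fixing $\Sigma$, so its image is admissible. The first variation of the capacity therefore vanishes:
$$\iint\frac{v(s)-v(s')}{s-s'}\,d\mu(s)\,d\mu(s')=0,
\quad\text{that is,}\quad
\Bigl(\int\frac{d\mu(s)}{z-s}\Bigr)^2=\frac{B(z)}{A(z)},$$
where the polynomial $B\ne0$ depends only on $\mu$. If $K$ had interior, removing a small open disc from it would give another minimizer with the same $\mu$. The last integral vanishes in that disc, which would force $B=0$. So $K$ is nowhere dense.

Disregard the isolated points of $K$, which are at most poles of $f$. Then $g$ is continuous, vanishes exactly on $K$, and satisfies $dg=\pm\re(\sqrt{B/A}\,dz)$ off $K$. Near a point of $K$ where $B/A\ne0,\infty$, this forces $g=|\re\int\sqrt{B/A}\,dz|$. The local structure of trajectories at the finitely many other points shows that $K$ is a finite graph. This gives (i) and (iii).

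If (ii) failed, we could delete an open subarc. By the monodromy theorem we could also discard any resulting component that misses $\Sigma'$. The capacity would decrease, a contradiction.
\end{proof}

The graph $K$ has no cycles. Take as its \emph{vertices} the ends of its arcs, the points of $\Sigma\cap K$, and the zeros of $f_+-f_-$. By \eqref{local} these are finite in number. The remaining open arcs are the \emph{edges}. The form $dG$ changes sign across each edge. At a vertex of degree $m$ there is a local coordinate $\xi$ in which $g=|\re\xi^{m/2}|$.

\medskip
{\bf Rays.} Let $\mathcal C$ be the countable set formed by the vertices, $\Sigma$, the zeros of $dG$, and the points where two different branches of $f$ take the same value. A translation of $z=1/x$ leaves every $h_n$ unchanged, since it acts on $H_n$ by a unitriangular change of basis. After such a change of coordinate we may assume that $x=\infty$ lies in $D\setminus\mathcal C$.

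Fix $\varphi$ with $|\varphi|<1/10$, and call a curve in $D$ a \emph{trajectory} if $e^{-i\varphi}dG>0$ along it. Unless it meets a zero of $dG$, a trajectory runs from $K$ to $0$. The integrals of $dG$ between points of $\mathcal C\cup\{\infty\}$ other than $0$ form a countable set. So we may choose $\varphi$ such that no trajectory joins two of these points.

Draw the forward trajectories from the vertices, the zeros of $dG$, and the points of $\Sigma\cap D$ other than $0$. Every other point of $D\setminus\{0\}$ is reached by a trajectory from one side of an edge. Continue the branch of $f$ belonging to the \emph{opposite} side along this trajectory, and call the result $f^*$.

The trajectories through the points just listed cut $D\setminus\{0\}$ into finitely many pieces, which $G$ maps onto half-strips. On each piece $f^*$ is a branch different from $f$. By \eqref{local}, the zeros of $f-f^*$ cannot accumulate, so they are finite in number. Draw the forward trajectories from these zeros too.

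We call the finitely many forward trajectories we have drawn \emph{rays}, and their initial points \emph{sources}. A source is either a vertex or an \emph{interior source}, lying in $D$. Parametrize a ray $\gamma$ with source $s$ as $x_\gamma(\tau)$, where
$$G(x_\gamma(\tau))-G(s)=e^{i\varphi}\tau,\qquad \tau>0.$$
For small complex $\tau$, a punctured neighborhood of $s$ is tiled by the images of the sectors $|\arg\tau+\varphi|\le\pi/2$ if $s$ is a vertex, and $|\arg\tau|\le\pi$ if $s$ is interior. There is one sector for each ray from $s$.

\medskip
{\bf Frequencies.} Let $\cR$ be the smooth affine curve $y^2=\prod(x-v)$, with the product over the vertices of odd degree. Since $dG/dx$ is $y$ times a rational function, $y$ is single-valued in $D$ and $y_+=-y_-$ on the edges. Thus $\cR$ consists of two copies of $D\setminus\{\infty\}$, the first and second \emph{sheets}, glued crosswise along the edges. Let $\hat g$ be $g$ on the first sheet and $-g$ on the second. Then $dG$ extends to an odd differential on $\cR$ with real part $d\hat g$. Its only poles lie over $0$ and have residues $\mp1$.

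Fix a vertex $v_0$ of odd degree. Choose cycles $\Gamma_j$ which, together with a loop around $\infty$ on the first sheet, form a basis of $H_1(\cR,\Z)$. Lift the rays to the first sheet, and choose paths from $v_0$ to the initial point of each ray and to $0$ on the first sheet. Define real numbers by
$$\oint_{\Gamma_j}dG=2\pi i\omega_j,\qquad
\int_{v_0}^{x_\gamma(0)}dG=g(s)+2\pi i\omega_\gamma,$$
$$\lim_{x\to0}\Bigl(\log x+\int_{v_0}^xdG\Bigr)=g_0+2\pi i\omega_0 .$$
Collect the $\omega_j$, $\omega_\gamma$ and $\omega_0$ into a vector $\omega\in\R^k$. \emph{We define $P$ to be the number of components of the closure of $\Z\omega$ in $\R^k/\Z^k$.}

The forms $x^jdx/y$ span the de Rham cohomology of $\cR$. So for $\theta\in\C^k$ there is a combination $\eta_\theta$ of them, linear in $\theta$, with period $2\pi i\theta_j$ on $\Gamma_j$ and period $0$ around $\infty$. Fix a large constant $\nu_0$. We call $(n,\theta)$ an \emph{integer point} if $n>\nu_0$ is an integer and $\theta\in n\omega+\Z^k$.

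\medskip
{\bf A normalizing factor.} Choose polynomials $\chi$ and $b$ in $1/(x-v_0)$ as follows. The zeros of $\chi$ are exactly the poles of $f$ in $D$, with multiplicity, and $(1-b\chi f)/\chi$ is holomorphic in $D$. On the edges put $\rho=\chi^2(f_+-f_-)/y_+$, and define the Szeg\H o function
$$S(x)=\exp\Bigl(\frac{y(x)}{2\pi i}\int_K\frac{\log\rho(t)}{y_+(t)}\,\frac{dt}{t-x}\Bigr).$$
By Plemelj's formula, $S_+S_-=\rho$. At an integer point, $\exp\int_{v_0}(\eta_\theta-n\,dG)$ is single-valued on $\cR$ and takes reciprocal values on the two sheets. Let $W$ be $S$ times its restriction to the first sheet. Then $W$ is holomorphic and nonzero in $D\setminus\{0,\infty\}$, and
\begin{align}
W_+W_-&=\rho&&\text{on the edges},\label{Wedge}\\
W(x_\gamma(\tau))&=e^{-ng(s)}\,e^{-ne^{i\varphi}\tau}\,S(x_\gamma(\tau))\,e^{I_\gamma(\theta,\tau)}&&\text{along a ray},\label{Wray}\\
W(x)&\sim W_0\,x^n,\qquad W_0=S(0)e^{-ng_0}e^{I_0(\theta)}&&\text{as }x\to0,\label{Wzero}\\
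W&=W_\infty e^{-nG},\qquad W_\infty=S\exp\textstyle\int\eta_\theta&&\text{near }\infty.\label{Winf}
\end{align}
Here $I_\gamma=-2\pi i\theta_\gamma+\int_{v_0}^{x_\gamma(\tau)}\eta_\theta$ and $I_0=-2\pi i\theta_0+\int_{v_0}^0\eta_\theta$ are linear in $\theta$. In \eqref{Winf}, $G$ is a fixed branch holomorphic at $\infty$, and $W_\infty$ is single-valued for every $\theta\in\C^k$.

\begin{lemma}\label{moderate}
There is $\delta\in(0,1/10)$, and for each $A>0$ there is $c_A>0$, such that the following holds for every ray $\gamma$. The functions $x_\gamma$, $I_\gamma$, and the compositions with $x_\gamma$ of
\begin{equation}\label{list}
f,\quad f^*,\quad (f-f^*)^{-1},\quad b,\quad \chi^{\pm1},\quad y^{\pm1},\quad S^{\pm1},
\end{equation}
with $f^*$ taken from either side of $\gamma$, continue holomorphically to the region
$$\{|\arg\tau|<\delta\}\ \cup\ \{0<|\tau|<c_A,\ |\arg\tau|<A\}$$
of the surface of $\log\tau$. There $|I_\gamma|\le C|\theta|$. The functions \eqref{list} are bounded by $\exp(C+C\log^2|\tau|)$ for $|\tau|\le1$ and by $e^{C|\tau|}$ for $|\tau|\ge1$. The \emph{narrow sector} $|\arg\tau|<\delta$ is mapped into a bounded part of $D$.
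\end{lemma}

\begin{proof}
The open ray avoids $\mathcal C\cup\{\infty\}$, so a compact range of $|\tau|$ is handled by taking $\delta$ small. For large $|\tau|$, use the local coordinate $e^{-G}$ at $0$ together with \eqref{local}. For small $|\tau|$, $x_\gamma$ is a convergent series in a fractional power of $\tau$, and \eqref{local} handles everything except $S$ at a vertex.

Put the vertex at the origin of a local coordinate. On a small sector around each adjacent edge, $\log\rho(t)$ is holomorphic and $O(\log|t|)$. So for $x\in D$ we may bend the edges until $|t-x|\ge c(|t|+|x|)$. As $|y|\asymp|x|^e$ with $e=0$ or $1/2$, we get
$$|\log S(x)|\le C+C|x|^e\int_0^{1/2}\frac{|\log t|\,dt}{t^e(t+|x|)}=O(\log^2|x|).$$
The relation $S_+=\rho/S_-$ continues $S$ across an edge and preserves a bound of this form. Finitely many such continuations cover $|\arg\tau|<A$.
\end{proof}

\section{The Fredholm transformation for Hankel determinants}\label{fredholm}

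Fix $d\ge0$. We will make four transformations, which express the tuple $(h_n,\ldots,h_{n+d})$, up to a scalar, through holomorphic functions of $n$ and $\theta$. The first three take place at an integer point $(n,\theta)$.

\medskip
{\bf Transformation 1:} Let $\cV_n$ be the space of pairs $(q,p)$ of polynomials in $1/x$ without constant term such that, as $x\to0$,
$$q=O(x^{-n-d}),\qquad r:=qf-p=O(x^n).$$
If $q=\sum_{j<n+d}q_jx^{-j-1}$, then $r=\sum_{i\ge0}r_ix^i$ with $r_i=\sum_ja_{i+j}q_j$. So $\cV_n$ is the kernel of the $n$ by $n+d$ Hankel matrix. If $\dim\cV_n>d$, then $h_n=\cdots=h_{n+d}=0$. If $\dim\cV_n=d$, there is a nonzero $d$-form $\mathrm{vol}$ on $\cV_n$ such that
\begin{equation}\label{wedge}
r_n\wedge\cdots\wedge r_{n+j-1}\wedge q_{n+j}\wedge\cdots\wedge q_{n+d-1}=h_{n+j}\,\mathrm{vol}
\qquad(0\le j\le d).
\end{equation}
Indeed, on $\C^{n+d}$ the product of $r_0\wedge\cdots\wedge r_{n-1}$ with the left side is $h_{n+j}\,q_0\wedge\cdots\wedge q_{n+d-1}$.

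\medskip
{\bf Transformation 2:} Put $\hat r=\chi r$ and $\hat q=(q-b\hat r)/\chi$. The matrix taking $(q,p)$ to $(\hat r,\hat q)$ is holomorphic in $D$ and has determinant 1. Define
\begin{equation}\label{RQU}
R=\frac{\hat r}{W},\qquad Q=-yW\hat q,\qquad U=\frac{yW(qf^*-p)}{\chi(f-f^*)}.
\end{equation}
Direct substitution gives
\begin{equation}\label{sigma}
U=Q+\sigma R,\qquad \sigma=yW^2\Bigl(\frac1{\chi^2(f-f^*)}-\frac b\chi\Bigr).
\end{equation}
On the two sides of an edge we have $f^*_\pm=f_\mp$. By \eqref{Wedge}, the relations
\begin{equation}\label{glue}
U_+=R_-,\qquad U_-=R_+
\end{equation}
say that $(q_+-q_-)f_\pm=p_+-p_-$ for both signs. So they are equivalent to the continuity of $q$ and $p$ across the edge.

For $(q,p)\in\cV_n$, the functions $R$ and $Q$ are holomorphic in $D\setminus\{0,\infty\}$, and at $0$ we have
$$R=\sum_{i\ge0}R_ix^i,\qquad Q=\sum_{i=0}^{d-1}Q_ix^{-i-1}+O(1).$$
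Here $R_i$ equals $\chi(0)W_0^{-1}r_{n+i}$ plus a combination of earlier coefficients of $r$. Likewise $Q_i$ equals $-y(0)W_0\chi(0)^{-1}q_{n+i}$ plus a combination of later coefficients of $q$. Put
$$\psi^{(j)}=(R_0,\ldots,R_{j-1},Q_j,\ldots,Q_{d-1}),\qquad \mu=-y(0)W_0^2/\chi(0)^2.$$
When $\dim\cV_n=d$, formula \eqref{wedge} shows that
\begin{equation}\label{minors}
\bigl(\mu^j\det(\psi^{(j)}|_{\cV_n})\bigr)_{0\le j\le d}
\ \text{ is a nonzero multiple of }\ (h_{n+j})_{0\le j\le d}.
\end{equation}

Fix $\varrho$ such that $K$, the sources and the narrow sectors lie in $|x|<\varrho/2$. By \eqref{Winf}, the pair $(q,p)$ is holomorphic for $|x|\ge\varrho$ and vanishes at $\infty$ if and only if the same is true of
$$Z=\bigl(W_\infty R,\ U/(yW_\infty)\bigr).$$

\medskip
{\bf Transformation 3:} On each ray, and in its sector, use the variable $u=n\tau$. The \emph{disc} of a source is the neighborhood $|u|\le1$. Let $\Omega$ be the part of $\cR$ lying over $|x|<2\varrho$ with the discs of the vertices removed. Redefine $\sigma$ to be $0$ inside the discs of the interior sources.

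Let $Y$ be $R$ on the first sheet and $Q+\sigma R$ on the second. By \eqref{glue}, $Y$ is holomorphic across the edges. It jumps only on a contour $J$ in the second sheet, made of the circles $|u|=1$ around the interior sources and the parts $u\ge1$ of all rays. The jump is $[\sigma]R$, where $[\sigma]$ is the left value minus the right value. Near $0$ it is $O(x^{2n-C})$.

For points $\mathbf x,\mathbf t\in\cR$ over $x,t$, the form
$$\mathsf C(\mathbf x,\mathbf t)=\frac1{4\pi i}\Bigl(1+\frac{y(\mathbf x)}{y(\mathbf t)}\Bigr)\frac{dt}{t-x}$$
has its only singularity at $\mathbf t=\mathbf x$, a simple pole with residue $1/(2\pi i)$. Cauchy's theorem gives
\begin{equation}\label{cauchy}
Y(\mathbf x)=\int_{\partial\Omega}Y\,\mathsf C(\mathbf x,\cdot)+\int_J[\sigma]R\,\mathsf C(\mathbf x,\cdot)+\sum_{i<d}Q_i\,\phi_i(\mathbf x).
\end{equation}
Here $\phi_i$ is $-2\pi i$ times the residue of $t^{-i-1}\mathsf C(\mathbf x,\mathbf t)$ at $0$ on the second sheet. It is a fixed function whose only pole on $\cR$ is at that point, with principal part $x^{-i-1}$.

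The \emph{data} of $(q,p)\in\cV_n$ are:
\begin{enumerate}
\item[(a)] the values of $(q,p)$ on the circle $|u|=2$ around each vertex;
\item[(b)] the values of $Z$ on $|x|=\varrho$;
\item[(c)] the values of $R$ on the circle $|u|=1$ and on the rays $u\ge1$ of each interior source, and on the part $u\ge3/2$ and the circle $|u-2|=1/2$ of each ray from a vertex;
\item[(d)] the numbers $Q_0,\ldots,Q_{d-1}$.
\end{enumerate}
Cut these contours where they meet rays, edges or one another, and further as needed, into finitely many bounded Jordan arcs and \emph{tails} $u\ge3$. On the circle in (b) we set $u=x$. Let $\cH$ be the Hilbert space of all lists of type (a)--(d) that are square integrable for the measure $e^{-\delta|u|/8}|du|$.

For $X\in\cH$ we define $TX\in\cH$ in three steps.
\begin{enumerate}
\item[1.] The ordinary Cauchy integrals of (a) and (b) give a holomorphic pair $(q,p)$ on $|u|<2$ at each vertex, and a pair $Z$ on $|x|>\varrho$ vanishing at $\infty$. Formula \eqref{RQU} and the definition of $Z$ convert these into a function $Y^{\rm in}$ on the two sheets over those regions.
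\item[2.] Evaluate the right side of \eqref{cauchy}. Use $Y^{\rm in}$ on $\partial\Omega$, and its first-sheet value for $R$ on the parts $1\le u\le3/2$ of the rays from vertices. Use (c) on the rest of $J$, and (d) in the last term. Call the result $Y^{\rm out}$.
\item[3.] Read off new values (a), (b), (c) from $Y^{\rm out}$, and leave (d) unchanged. For (a), at a point with $\im u\ge0$, replace the segment $[3/2,5/2]$ of the ray in the same sector by the lower half of $|u-2|=1/2$ in step 2. Use the upper half when $\im u\le0$.
\end{enumerate}
The last convention keeps the evaluation points away from the contours of integration.

A \emph{matching functional} is the value of $Y^{\rm out}-Y^{\rm in}$ at a point over $\varrho<|x|<2\varrho$, or over the part $1<|u|<3/2$, $\im u\ne0$, of a sector at a vertex. We extend $R_i$ to $\cH$ as the $i$-th Taylor coefficient of $Y^{\rm out}$ at $0$ on the first sheet.

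\begin{lemma}\label{fixed}
At an integer point, taking data identifies $\cV_n$ with the subspace of $\ker(1-T)$ on which all matching functionals vanish.
\end{lemma}

\begin{proof}
The data determine $(q,p)$. For the data of an element of $\cV_n$ we have $Y^{\rm in}=Y^{\rm out}=Y$ by \eqref{cauchy}, and the semicircles change nothing, by Cauchy's theorem.

Conversely, let $X$ lie in the stated subspace, and let $R$ be $Y^{\rm out}$ on the first sheet. It is holomorphic there, including at $0$ and at the interior sources. By the equation $TX=X$ and the matching conditions, the density integrated over $J$ in step 2 is $[\sigma]R$. Hence $Q:=Y^{\rm out}-\sigma R$, on the second sheet, has no jump across $J$. At the junctions of $J$ it grows at most logarithmically, so it is holomorphic there too.

Near $0$ the densities are holomorphic in the narrow sectors and are $O(t)$. Bending the rays so that $|t-x|\ge c|t|$ shows that their Cauchy integrals are bounded. So $Q$ has a pole at $0$ with the principal part given by (d).

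Now solve \eqref{RQU} for $(q,p)$. Since $Y^{\rm out}$ is holomorphic across the edges, \eqref{glue} shows that $q$ and $p$ are too. By the matching conditions they extend holomorphically to the vertices and to $\infty$, where they vanish. At $0$, \eqref{Wzero} gives $r=O(x^n)$ and $q=O(x^{-n-d})$. Thus $(q,p)\in\cV_n$, and $TX=X$ says that $X$ is its data.
\end{proof}

{\bf Transformation 4:} In the definition of $T$ and of the functionals, write $W$ by \eqref{Wray}. Then replace $\tau=u/n$ by $\tau=u/\nu$ with $\nu$ complex, and let $\theta$ range over $\C^k$. At a vertex $g(s)=0$. At an interior source only $W^2$ occurs, and we replace $e^{-2ng(s)}$ by an independent variable $w_s$. The bounded arcs stay fixed in the variable $u$.

Put
$$\cS=\{\nu:|\nu|>\nu_0,\ |\arg\nu+\varphi|<\pi/2+\delta/4\},\qquad
\Lambda=(\log|\nu|+|\theta|)^6.$$
The opening of $\cS$ is greater than $\pi$. Call a function $\Psi(\nu,\theta,w)$ \emph{tame} if it is holomorphic for $\nu\in\cS$ and all $\theta,w$, and if it satisfies the following two conditions when all $|w_s|\le1$.
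\begin{enumerate}
\item[(T1)] $|\Psi|\le e^{C\Lambda}$ for some $C$.
\item[(T2)] For every $A>0$ there is $C$ such that, for each $L\ge3$, some function $\Psi_L$ is holomorphic for $|\nu|>CL$, $|\arg\nu|<A$ on the surface of $\log\nu$ and for all $\theta,w$, with
$$|\Psi_L|\le e^{C\Lambda},\qquad\text{and}\qquad
|\Psi-\Psi_L|\le e^{C\Lambda-\delta L/8}\ \text{ for real }\nu>CL.$$
\end{enumerate}
Tame functions form a ring containing $\nu$, the $w_s$, and the exponentials of linear forms in $\theta$. The ring is closed under affine substitutions in $\theta$. By Cauchy's inequalities it is also closed under taking Taylor coefficients in $w$.

Let $\mathcal E\subset\cH$ consist of the vectors that are polynomials in $1/u$ on each arc and each tail. This subspace is dense.

\begin{lemma}\label{tame}
Let $e_i\in\mathcal E$ be finitely many vectors. Let each $\ell_i$ be a matching functional or one of the $R_j$ or $Q_j$. Then the Fredholm determinant $\det(1-T+\sum e_i\otimes\ell_i)$ extends from real $\nu$ to a tame function.
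\end{lemma}

\begin{proof}
We use two versions of the contours. For (T1), given $\nu\in\cS$, choose $\alpha$ with
$$|\alpha+\varphi|\le\pi/2-\delta/4,\qquad|\alpha-\arg\nu|<\delta/2,$$
and replace each tail by $3+e^{i\alpha}\R_{\ge0}$. For real $\nu$ we may take $\alpha=0$. As $\nu_0$ is large, every $\tau=u/\nu$ lies in the region of Lemma \ref{moderate}. It lies in the narrow sector once $|u|$ exceeds a constant $C_1$.

For (T2), keep the tails real and cut them off at $u=L$. If $|\nu|>CL$ and $|\arg\nu|<A$, with $C$ large in terms of $A$, then every $\tau$ lies in the small logarithmic disc of Lemma \ref{moderate} for $A+4$. We let $\Psi_L$ be the determinant of this truncated operator.

\smallskip
\emph{The Cauchy kernels.} We claim that in both versions they are $O(|\nu|^C)$ with respect to $du$. It suffices to show that evaluation points and integration points are at distance at least $c|\nu|^{-C}$.

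Near a source, a local parameter on $\cR$, or on the $x$-plane, is a constant times a power of $\tau$. Changing $\nu$ therefore only rotates and dilates the whole local configuration. In the variable $u$ the evaluation points keep a fixed distance from the contours of integration, by construction. This proves the claim in the second version, and in the first when both points have $|u|\le4C_1$.

In the first version, evaluation points with $|u|\ge C_1$ lie on the first sheet and have $\hat g\ge|u/\nu|/2$. Integration points with $|u|\ge C_1$ lie on the second sheet and have $\hat g\le-|u/\nu|/2$. The remaining evaluation and integration points at the sources have $\hat g\ge-C_1/|\nu|$ and $\hat g\le C_1/|\nu|$, respectively. So if either point has $|u|>4C_1$, their distance is at least $c/|\nu|$. The circles around $\infty$ are at a fixed distance from everything else. This proves the claim.

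\smallskip
\emph{The kernel of the operator.} Each step in the definition of $T$ involves only Cauchy kernels, the $\phi_i$, the functions \eqref{list}, and the factors $e^{\pm I_\gamma}$, $W_\infty^{\pm1}$, $w_s$ and $\exp(\pm e^{i\varphi}u)$. A tail enters as a contour of integration only through $[\sigma]$. This contains the factor $\exp(-2e^{i\varphi}u)$, and $\re(e^{i\varphi}u)\ge|u|\sin(\delta/4)$ on the tail. That decay absorbs the growth $e^{C|u/\nu|}$ allowed by Lemma \ref{moderate}. Evaluation on a tail involves only Cauchy kernels and the $\phi_i$.

Treat the coordinates (d) as atoms. It follows that $T-\sum e_i\otimes\ell_i$ is an integral operator whose kernel with respect to $du'$ satisfies
\begin{equation}\label{kernel}
|\mathsf k(u,u')|\le Be^{-\delta|u'|/4},\qquad \log B=C(\log^2|\nu|+|\theta|).
\end{equation}
The kernel is holomorphic in the parameters. It is also holomorphic in $u$, with the same bound, within a fixed distance of each arc and tail.

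\smallskip
\emph{The determinant.} Suppose only that \eqref{kernel} holds with $\delta/8$ in place of $\delta/4$. Then the kernel with respect to the measure of $\cH$ is bounded by $B$. Given $j\ge1$, divide the part $|u|\le j$ of the contours into $O(j)$ short arcs. On each of them replace the kernel by a Taylor polynomial of degree $j$ in $u$, and replace it by $0$ for $|u|>j$. This approximates the operator within $CBe^{-cj}$ by one of rank $O(j^2)$. So the singular values satisfy $s_i\le CBe^{-c\sqrt i}$. The operator is of trace class, and its determinant is bounded by
\begin{equation}\label{detbound}
\prod_i(1+s_i)\le\exp(C\log^3B)\le e^{C\Lambda}.
\end{equation}
The determinant is holomorphic in the parameters. It does not depend on $\alpha$, since the tails can be rotated in each term of the Fredholm series by Cauchy's theorem. This proves (T1) and the bound for $\Psi_L$.

Finally let $\nu$ be real, and let $\mathsf k_L$ be $\mathsf k$ with the parts $u'>L$ of the tails replaced by zero. Its determinant is $\Psi_L$. For $|\zeta|\le e^{\delta L/8}$, the kernel $\mathsf k_L+\zeta(\mathsf k-\mathsf k_L)$ satisfies \eqref{kernel} with $\delta/8$, so its determinant obeys \eqref{detbound}. Schwarz's lemma in $\zeta$ gives the bound for $\Psi-\Psi_L$.
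\end{proof}

Put $\lambda_s=2g(s)>0$ for each interior source. If $g_0\ne0$, add one more variable $w_0$, with $\lambda_0=2|g_0|$. Write $\Psi[\nu,\theta]$ for the value of $\Psi$ at $w_s=e^{-\lambda_s\nu}$.

\begin{proposition}\label{interp}
There is a family of tuples $(\Psi_0,\ldots,\Psi_d)$ of tame functions such that:
\begin{enumerate}
\item[(i)] for each member and each integer point, $(\Psi_j[n,\theta])_j$ is a scalar multiple of $(h_{n+j})_j$;
\item[(ii)] for each integer point, there is a member for which the scalar can be taken nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose any matching functionals $\ell_1,\ldots,\ell_m$ and any $e_1,\ldots,e_{m+d}\in\mathcal E$. For a tuple $\psi$ of $d$ functionals put
$$M(\psi)=1-T+\sum_{i\le m}e_i\otimes\ell_i+\sum_{i\le d}e_{m+i}\otimes\psi_i.$$
Let $\Psi_j=\mu^j\det M(\psi^{(j)})$ if $g_0\ge0$, and $\Psi_j=\mu^{j-d}\det M(\psi^{(j)})$ if $g_0<0$. By \eqref{Wzero} and Lemma \ref{tame}, these functions are tame.

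At an integer point, let $\iota:\cV_n\to\cH$ be the data map. If $\psi\iota$ is not injective, then $\det M(\psi)=0$ by Lemma \ref{fixed}. This settles (i) and (ii) when $\dim\cV_n>d$, since both tuples are then zero.

Suppose that $\dim\cV_n=d$ and that $\psi\iota$ is invertible. For any $\psi'$ we have
$$M(\psi')=M(\psi)\bigl(1+\iota(\psi\iota)^{-1}(\psi'-\psi)\bigr),$$
and the last factor has determinant $\det(\psi'\iota)/\det(\psi\iota)$. Hence $\det M(\psi')$ is a constant times $\det(\psi'\iota)$, and \eqref{minors} gives (i).

For (ii), write $\dim\ker(1-T)=m+d$ at the given point. By Lemma \ref{fixed}, some $m$ matching functionals cut out $\cV_n$ in this kernel. The range of $1-T$ is closed and has codimension $m+d$, so it has a complement spanned by vectors $e_i\in\mathcal E$. With these choices $M(\psi)$ is injective whenever $\psi\iota$ is invertible. So the constant is nonzero.
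\end{proof}

\section{Periodicity and tame functions}

We now show that a tame function cannot vanish at many integer points without vanishing identically. No Diophantine information about $\omega$ is available, so the first lemma has to hold for every vector. Norms of vectors are supremum norms.

\begin{lemma}\label{dioph}
Let $\omega\in\R^r$ and $0<\epsilon<1$. There is $\eta>0$ such that for every large $N$ there is a positive integer $q$ for which $M=N/q$ satisfies $N^\eta\le M\le N^{1/2}$ and
$$\omega=\omega'+\xi,\qquad q\omega'\in\Z^r,\qquad |\xi|\le M^\epsilon/N.$$
\end{lemma}

\begin{proof}
Consider the lattice of vectors $(j/N,\,j\omega-l)$ with $j\in\Z$ and $l\in\Z^r$. Put $t_0=N^{-1/(2r+2)}$ and $t_{i+1}=t_i^{\epsilon/(r+1)}$.

Let $t_0\le t\le1$. Among the points $j\omega\bmod\Z^r$ with $0\le j\le tN$, at least $2^{-r}t^{r+1}Nplus0$ lie in one cube of side $t$. Subtracting the first from the last gives a lattice vector of norm at most $t$ with first coordinate at least $ct^{r+1}$.

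Let $V_i\ne0$ be the span of the lattice vectors of norm at most $t_i$. For some $i\le r$ we have $V_i=V_{i+1}$. Take the vector just found for $t=t_{i+1}$, and rescale it to have first coordinate $(r+2)t_i$. The result lies in $V_i$ and has norm at most $Ct_it_{i+1}^{-r}$. Every point of $V_i$ is within $(r+1)t_i$ of a lattice vector. So there is a lattice vector $(q/N,q\xi)$ with
$$t_i\le q/N\le(2r+3)t_i,\qquad N|\xi|\le Ct_{i+1}^{-r}\le CM^{\epsilon r/(r+1)}.$$
The assertions follow for large $N$.
\end{proof}

\begin{lemma}\label{twoconst}
Let $|\phi|<A$ and $\kappa>\pi/(2A)$. There is $c>0$ with the following property. Let $0<4\rho_1\le\rho_2$ and $B,X\ge0$. Let $E$ be holomorphic for $\rho_1<|\nu|<4\rho_2$, $|\arg\nu+\phi|<A$. If $|E|\le e^B$ there and $|E|\le e^{-X}$ on $[\rho_2,2\rho_2]$, then
$$\log|E|\le B-cX(\rho_1/\rho_2)^\kappa\qquad\text{on }[2\rho_1,4\rho_1].$$
\end{lemma}

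\begin{proof}
We may decrease $\kappa$ so that $A'=\pi/(2\kappa)>|\phi|$. Let $\varpi$ be the harmonic measure of the slit $[\rho_2,2\rho_2]$, so that $\log|E|\le B-X\varpi$. Comparison with the subregion $|\nu|>\rho_2/4$ gives $\varpi\ge c$ on the arc $|\nu|=\rho_2$, $|\arg\nu+\phi|\le A'$. The maximum principle then gives
$$\varpi(\nu)\ge c\,\frac{\sinh(\kappa\log(|\nu|/\rho_1))}{\sinh(\kappa\log(\rho_2/\rho_1))}\cos\bigl(\kappa(\arg\nu+\phi)\bigr)$$
for $|\nu|\le\rho_2$ and $|\arg\nu+\phi|\le A'$.
\end{proof}

\begin{proposition}\label{unique}
Let $1,\omega_1,\ldots,\omega_r$ be real numbers linearly independent over $\Q$, where $r\ge0$. Let $\Psi$ be tame, with $\theta\in\C^r$. Suppose that the set
$$\mathcal Z=\{n:\Psi[n,\theta]=0\text{ for all }\theta\in n\omega+\Z^r\}$$
has positive upper density. Then $\Psi[\nu,\theta]=0$ for all real $\nu>\nu_0$ and all $\theta$.
\end{proposition}

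\begin{proof}
Expand $\Psi$ in powers of $w$ and collect the monomials that give the same exponential:
$$\Psi[\nu,\theta]=\sum_\lambda e^{-\lambda\nu}\Psi^\lambda(\nu,\theta).$$
The exponents $\lambda\ge0$ form a discrete set, and each $\Psi^\lambda$ is tame. Suppose that not all $\Psi^\lambda$ vanish. Take the least $\lambda$ for which $\Theta=\Psi^\lambda$ is nonzero. Cauchy's inequalities give
\begin{equation}\label{leading}
\bigl|e^{\lambda\nu}\Psi[\nu,\theta]-\Theta(\nu,\theta)\bigr|\le e^{C\Lambda-c\re\nu}
\qquad(\nu\in\cS,\ \re\nu\ge1).
\end{equation}
Fix $\kappa$ with $\pi/(\pi+\delta/2)<\kappa<1$, and $\epsilon>0$ with $7\epsilon<1-\kappa$. Let $\eta$ be given by Lemma \ref{dioph}.

\smallskip
\emph{Zeros on lines.} There is $\beta>0$ such that $\mathcal Z$ has at least $\beta N$ elements in $[N,2N]$ for infinitely many $N$. For such an $N$, take $q,M,\omega',\xi$ from Lemma \ref{dioph}. Call a class modulo $q$ \emph{rich} if it contains at least $\beta M/2$ of these elements. Each class contains at most $2M$ of them, so at least $\beta q/4$ classes are rich.

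For a rich class $a$, choose $\theta_a\in[0,1]^r$ congruent to $a\omega'$ modulo $\Z^r$, and put
$$\theta(\nu)=\theta_a+\nu\xi.$$
Then $\theta(n)\in n\omega+\Z^r$ for all $n\equiv a\pmod q$. For $|\nu|\le4N$ we have $\Lambda\le CM^{6\epsilon}$ on this line. In the next two steps all functions are restricted to the line, and all estimates are uniform in $a$.

\smallskip
\emph{Smallness on $[N,2N]$.} By (T1) and \eqref{leading}, the function $e^{\lambda\nu}\Psi[\nu,\theta(\nu)]$ is bounded by $\exp(CM^{6\epsilon})$ on the disc $|\nu-3N/2|<N$. It has at least $\beta M/2$ zeros in $[N,2N]$. The Blaschke factor of each zero has modulus at most $4/5$ on this interval. Dividing by these factors, and using \eqref{leading} again, we get
$$|\Theta|\le e^{-cM}\qquad\text{on }[N,2N].$$

\smallskip
\emph{Smallness on a fixed interval.} Take $A>\pi/(2\epsilon\eta)$, let $C_A$ be the corresponding constant in (T2), and put $L=M$. Then $|\Theta_M|\le e^{-cM}$ on $[N,2N]$. Apply Lemma \ref{twoconst} to $\Theta_M$, with $\phi=0$, $\rho_1=C_AM$, $\rho_2=N$ and exponent $\epsilon\eta$. Since $N^{\epsilon\eta}\le M^\epsilon$, we obtain
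$$\log|\Theta_M|\le CM^{6\epsilon}-cM^{1-\epsilon}\qquad\text{on }[2C_AM,4C_AM].$$
By (T2), $|\Theta|\le\exp(-cM^{1-\epsilon})$ on the same interval. Now apply Lemma \ref{twoconst} to $\Theta$ in $\cS$, with $\rho_1=\nu_0$, $\rho_2=2C_AM$ and exponent $\kappa$. This gives
$$\log|\Theta|\le CM^{6\epsilon}-cM^{1-\epsilon-\kappa}\qquad\text{on }I=[2\nu_0,4\nu_0].$$
The right side tends to $-\infty$. As $\xi\to0$, it follows that
$$\sup_{\nu\in I}|\Theta(\nu,\theta_a)|\to0$$
uniformly over the rich classes.

\smallskip
\emph{Equidistribution.} For each fixed nonzero $l\in\Z^r$ we have $l\cdot\omega'\to l\cdot\omega\notin\Z$. So $\sum_{a\bmod q}e^{2\pi ia\,l\cdot\omega'}=0$ for large $N$. By Weyl's criterion the points $a\omega'$, $a\bmod q$, become equidistributed in $\R^r/\Z^r$. Hence, for each $t>0$, the compact set
$$\{\theta\in[0,1]^r:\sup_{\nu\in I}|\Theta(\nu,\theta)|\le t\}$$
has measure at least $\beta/4$. So does the intersection of these sets. Thus $\Theta$ vanishes on the product of $I$ with a set of positive measure. Being holomorphic, it vanishes identically, a contradiction.
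\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\omega$ and $P$ be as in Section \ref{geometry}. They do not depend on $d$ or $\Pi$. The multiples of $P\omega$ are dense in a subtorus of $\R^k/\Z^k$. Let $\iota:\R^r\to\R^k$ be an integral linear map identifying $\R^r/\Z^r$ with this subtorus. Choose $\omega^*\in\R^r$ with $\iota(P\omega^*)\equiv P\omega\pmod{\Z^k}$. By density, $1,\omega^*_1,\ldots,\omega^*_r$ are linearly independent over $\Q$.

Fix a class $a$ modulo $P$, and put
$$\tilde\theta=a\omega+\iota(\theta-a\omega^*)\qquad(\theta\in\C^r).$$
If $n>\nu_0$, $n\equiv a\pmod P$ and $\theta\in n\omega^*+\Z^r$, then $(n,\tilde\theta)$ is an integer point.

Suppose that the relation holds on a subset of the class with positive upper density. For any member of the family in Proposition \ref{interp}, the function
$$\Psi(\nu,\theta,w)=\Pi\bigl(\nu;\Psi_0(\nu,\tilde\theta,w),\ldots,\Psi_d(\nu,\tilde\theta,w)\bigr)$$
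is tame. By Proposition \ref{interp}(i) and the homogeneity of $\Pi$, it satisfies the hypothesis of Proposition \ref{unique} for $\omega^*$. So $\Psi[\nu,\theta]$ vanishes identically, for every member of the family. Given any $n>\nu_0$ in the class, choose the member supplied by Proposition \ref{interp}(ii). We conclude that $\Pi(n;h_n,\ldots,h_{n+d})=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
Consider a class modulo $P$ in which $h_n=c$ on a set of positive upper density. Some gap $d$ between consecutive elements of this set occurs with positive upper density, and $d$ is a multiple of $P$. By Proposition \ref{main}, $h_{n+d}=h_n$ for all large $n$ in the class. So $(h_n)$ is eventually periodic on this class. In the other classes the value $c$ is taken on a set of density zero. If $(h_n)$ has finitely many values, then in every class some value is taken with positive upper density.
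\end{proof}

\begin{proof}[Proof of Proposition \ref{cf}]
It is classical that the $n_j$ are exactly the indices with $h_n\ne0$; see \cite[Theorem 2.1]{Han}. Let $\mathcal P$ be the union of the classes modulo $P$ on which $h_n$ is not eventually zero. It is nonempty by Kronecker's criterion for rationality. The first assertion is now Proposition \ref{main} with $d=0$. Outside a set of indices $j$ of density zero, $n_j$ and $n_{j+1}$ are consecutive elements of $\mathcal P$. So the degrees of the partial quotients have the same frequencies as the gaps of $\mathcal P$.
\end{proof}

{\bf Example 1:} {\sc Both alternatives for a cubic series.}
The steps $(1,2)$ and $(1,-1)$ give $F=1+x^3F^3$. Sort the rows and columns of $H_n$ modulo 3. This shows that $h_n=0$ for $n\equiv2\pmod3$. For other $n$, $\pm h_n$ is a product of Hankel determinants of ternary tree numbers, which are nonzero by the formulas in \cite{GX}. Adding horizontal steps generally destroys this decomposition, but Proposition \ref{main} applies whatever their lengths and weights.

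\medskip
{\bf Example 2:} {\sc The need for hypotheses.}
For arbitrary positive integers $k_j$, the continued fraction $1/(z^{k_1}+1/(z^{k_2}+\cdots))$ converges for $|z|>2$. Its nonzero determinants occur exactly at the partial sums of the $k_j$. So convergence alone imposes no pattern.

Characteristic zero is also needed. Over $\mathbb F_p$ with $p\ge3$, the series $\sum_jz^{-p^j}$ is algebraic. It has $h_{p^j}\ne0$, while $h_n=0$ for $p^j<n<p^{j+1}-p^j$. No period $P$ works for it.

\medskip
{\bf Example 3:} {\sc The exceptional set.}
The numbers $a_k=\int_{-1}^1t^k(t-c)\,dt$ have a regular generating function. By Christoffel's formula, $h_n$ is a nonzero multiple of the value at $c$ of the $n$-th Legendre polynomial. That this value vanishes only finitely often when $c\ne0$ was proved only recently, by Kadets and Mangoubi \cite{KM}. Replacing ``density zero'' by ``finite'' in Proposition \ref{main} would have to cover this problem, and the corresponding one for all Jacobi polynomials.

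\end{document}
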